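# Data-driven discovery of partial differential equations from a minimal array of sensors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how many fixed sensors are needed to discover a nonlinear partial differential equation in one space dimension when its initial and boundary conditions are unknown. If the library of candidate terms contains spatial derivatives up to order $r$, then $r+1$ closely and equally spaced sensors suffice, however many terms the library has. The spacing $h$ is held fixed. For a sufficiently smooth solution that excites the library, an infinite record determines the equation exactly. A record of length $2T$ determines it to within $O(e^{-cT/h^q})$, where $q\ge2$ is the unknown order of the equation. The count is sharp: with the last sensor removed, the data are reproduced exactly by every polynomial equation of order $r$ with constant leading coefficient. We also give an iteration of convex regressions that converges geometrically from any admissible starting point. From $m$ noisy samples per sensor, at any noise level, it recovers the active terms and estimates their coefficients with error $O(m^{-1/2}\log m)$. For instance, four probes can identify the Korteweg–de Vries equation in a third-order library, and three cannot.

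---

Sparse regression has become a standard way to infer governing equations from measurements. The PDE-FIND algorithm of Rudy, Brunton, Proctor and Kutz [1] brought this approach to partial differential equations (PDEs). It differentiates the measured field, evaluates a library of candidate terms, and selects the few that explain the time derivative. Its one-dimensional benchmarks use between 256 and 1024 spatial points. Many experiments provide something quite different: long, rapidly sampled records from a handful of probes. Differencing across such an array has a truncation error that further sampling in time cannot remove. Moreover, the field between the probes is an unknown function, driven by initial and boundary data that were never measured. It is not evident that the records determine the equation at all.

Regression methods for equation discovery [1–3] have been made far more tolerant of noise by weak formulations [4]. Their consistency has been proved in limits where the spatial mesh is refined [5,6]. Identifiability from one solution has been characterized when the field or its derivatives are available [7–9], most recently by a zero-one law [9]. Sparse sensors have been handled by field reconstruction [10] and by data assimilation on a known domain [11,12].

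Two older lines of work are closest to ours. Cristofol, Garnier, Hamel and Roques [13] determine a polynomial reaction term from $u$ and $u_x$ at one point, given the diffusivity, the boundary conditions and several known initial states. The theory of determining nodes shows that two points fix the long-time state of the Ginzburg–Landau equation [14], and four that of the Kuramoto–Sivashinsky equation [15], when the equation is known and the domain is periodic. For the linear heat equation, estimating a diffusivity from three probes is established practice [16].

Here the equation, its order and the state are all unknown, and nothing is assumed outside the short interval occupied by the sensors. To our knowledge, the results below give the first sharp sensor count for PDE discovery in this setting, and the first consistency guarantee for a general library with a fixed number of point sensors. All proofs are in the Supplementary Materials.

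We study a real scalar field governed by
$$u_t=N_\xi(u)=\Theta(u)\,\xi . \tag{1}$$
The library $\Theta(u)$ is a row of distinct monomials in $u,u_x,\dots,\partial_x^ru$, with $r\ge2$. We write $\partial_jN_\xi$ for the derivative of $N_\xi$ with respect to its argument $\partial_x^ju$, and $|\xi|$ for the largest coefficient in absolute value. Sensors sit at $x_l=lh$, $l=0,\dots,r$, and record for $|t|\le T$, where $4\le T\le\infty$. Equation (1) is required to hold only in the strip $S=[0,rh]\times[-T,T]$.

The array must resolve the field. For $M\ge1$, let $\mathcal K_M$ be the set of real functions on $S$ with
$$|\partial_x^j\partial_t^nv|\le M^{n+1}(n!)^{3/2},\qquad 0\le j\le r+1,\quad n\ge0, \tag{2}$$
where the case $j=r+1$ is understood almost everywhere. Every function that is bounded and analytic in a complex neighborhood of $S$ of uniform width satisfies (2) for some $M$. We assume that the true solution has $u\in\mathcal K_M$ and $|\xi|\le M$, and we impose two further conditions.

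**(H1)** $N_\xi$ has order $q$, with $2\le q\le r$. Its leading coefficient $a(t)=\partial_qN_\xi(u)(0,t)$ satisfies $|a(t)|\ge1/M$.

**(H2)** The row $\Theta_0(t)=\Theta(u)(0,t)$ satisfies $\int_{-1}^1|\Theta_0\zeta|^2dt\ge\gamma|\zeta|^2$ for all $\zeta$, with $\gamma>0$.

Condition (H2) is the usual full-rank requirement on the regression matrix, imposed at one sensor. It is generic: it holds for a smooth solution unless the spatial derivatives at $(0,0)$ satisfy one fixed nontrivial polynomial equation (Lemma 4). Neither condition is imposed on competing models.

Records are compared in the norm
$$\|e\|_*=\sup_{t_1<t_2}\Big|\int_{t_1}^{t_2}e(t)\,dt\Big|, \tag{3}$$
which is small for rapidly fluctuating noise even when its amplitude is large. The positive constants $h_0,c,c_0,C$ depend only on the library, $M$ and $\gamma$.

**Theorem 1 ($r+1$ sensors suffice).** *Assume (H1), (H2) and $h\le h_0$. Let $v\in\mathcal K_M$ solve $v_t=N_{\xi'}(v)$ with $|\xi'|\le M$. If $\|(v-u)(x_l,\cdot)\|_*\le\delta\le h^{2r+2}$ for $l=0,\dots,r$, then*
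$$|\xi'-\xi|\le C\big(h^{-2q}\delta+e^{-cT/h^q}\big). \tag{4}$$
*In particular, identical records with $T=\infty$ imply $\xi'=\xi$.*

The bound contains no algebraic truncation error. What the unknown initial and boundary data leave behind decays on the time scale $h^q$. By shifting the time origin, exact identification also follows from a record on $[0,\infty)$, provided (H2) recurs with the same $\gamma$ at arbitrarily late times. The proof uses (H2) only for $\zeta=\xi'-\xi$. For models with at most $s$ terms, it is therefore enough that every $2s$ columns be uniformly independent.

The mechanism is as follows. The difference $w=v-u$ obeys a linear equation of order $q$, forced by $\Theta(v)(\xi'-\xi)$. The first $q$ sensors bound $w$ by this forcing. The next sensor makes an average of $\partial_x^qw$ vanish, so the forcing must be balanced by terms that are smaller by a factor $h$. This gives $|\xi'-\xi|\le Ch|\xi'-\xi|$: the truncation error is proportional to the coefficient error itself. Any remaining sensors control the library columns of order above $q$.

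The first step is the delicate one, since prescribing a solution at $q$ points can amplify high frequencies exponentially. We control this with a weight of Carleman type [17] that depends on frequency and changes slope at each sensor. The reduction of a multipoint problem to a determinant of exponentials is classical [18].

**Theorem 2 ($r$ sensors do not suffice).**

*(a) Let $T=\infty$ and $u\in\mathcal K_M$. Let $a'\ne0$, and let $g(v)$ be any polynomial in $v,\dots,\partial_x^{r-1}v$. There are $M'$ and $h_1>0$, depending only on $r,M,a',g$, such that for $h\le h_1$ the equation*
$$v_t=a'\partial_x^rv+g(v)$$
*has a solution $v\in\mathcal K_{M'}$ with $v(x_l,t)=u(x_l,t)$ for all $t$ and $l=0,\dots,r-1$.*

*(b) Suppose that the library contains $\partial_x^ru$, and let $\ell>0$. There is a solution of $u_t=\partial_x^ru$ satisfying (H1) and (H2) whose records at any $r$ points of $[0,\ell]$ are reproduced by a solution of $v_t=2\partial_x^rv$. All these solutions obey (2) on $[0,\ell]\times\mathbb R$ with one constant $M$.*

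Since Theorem 1 holds for every $M$, the transition is abrupt. With $r$ sensors none of the equations in (a) can be ruled out, and repositioning the sensors does not restore uniqueness. One more sensor identifies the equation.

Theorem 1 suggests letting the model itself interpolate between the probes, an idea familiar from holistic discretization [19]. Given measured records $y_l(t)$ and a tolerance $\delta$, define the convex set
$$\mathcal F=\{(v,\xi'):\ v\in\mathcal K_M,\ |\xi'|\le M,\ \|y_l-v(x_l,\cdot)\|_*\le\delta\text{ for all }l\}.$$
Algorithm 1 is a Gauss–Newton iteration on $\mathcal F$. It uses the notation
$$DN_\xi(v)[w]=\sum_{j\le r}\partial_jN_\xi(v)\,\partial_x^jw,\qquad \|f\|_\lambda=\sup_S e^{-\lambda(|t|-2)_+}|f|.$$

> **Algorithm 1:** Regression on a fixed array $(y,\delta,M,\lambda,\text{iters})$
>
> 1. Choose any $(v^0,\xi^0)\in\mathcal F$.
> 2. For $k=0,\dots,\text{iters}-1$, form the linearized residual
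> $$\mathcal R_k(v,\xi')=v_t-\Theta(v^k)\xi'-DN_{\xi^k}(v^k)[v-v^k],$$
> and let $(v^{k+1},\xi^{k+1})$ minimize $\|\mathcal R_k\|_\lambda$ over $\mathcal F$.
> 3. Hard threshold the final coefficients.

Each step is a linear program on a function space. No candidate PDE has to be integrated in time, so ill-posed candidates cause no difficulty.

**Theorem 3 (recovery).** *Assume (H1), (H2), $T<\infty$, $h\le h_0$ and $0<\lambda\le c_0h^{-q}$. If $\|y_l-u(x_l,\cdot)\|_*\le\delta\le h^{2r+2}$ for all $l$, then from every starting point in $\mathcal F$,*
$$|\xi^k-\xi|\le C\big(2^{-k}+h^{-2q}\delta+e^{-\lambda T/4}\big). \tag{5}$$

The choice $\lambda=c_0h^{-2}$ is always allowed, so the order $q$ need not be known.

Now suppose that the hypotheses hold for all time, and that each sensor takes $m$ equally spaced samples. Let the errors be independent, with mean zero and variance at most $\sigma^2$. Fix $h$, $\lambda$ and a failure probability $p$. Take $T=4+2\lambda^{-1}\log m$ and $k=\lceil\log_2m\rceil$. For all large $m$, with a suitable $\delta$ and with probability at least $1-p$,
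$$|\xi^k-\xi|=O(m^{-1/2}\log m). \tag{6}$$
Thresholding at $m^{-1/4}$ then returns exactly the active terms. The noise level $\sigma$ is arbitrary, and the exponent $1/2$ cannot be improved.

As a first example, consider Burgers' equation. For any library that contains its terms, the hypotheses hold with $T=\infty$ for almost every Cole–Hopf solution built from sufficiently many exponentials. Three probes then distinguish it from all other models in a second-order library, whatever the polynomial degree.

A second example is the Korteweg–de Vries (KdV) equation. Rudy et al. [1] observed that one soliton cannot distinguish KdV from linear advection. This is a failure of (H2), because $u_x$, $uu_x$ and $u_{xxx}$ are linearly dependent on a soliton. For any library that contains the KdV terms, (H2) holds for almost every multi-soliton with sufficiently many components. In a third-order library, four probes therefore identify KdV as the solitons pass. By Theorem 2, the records of the first three are matched exactly by a solution of the linear equation $v_t=v_{xxx}$. Table I lists further cases.

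| PDE | Form | Sensors if $r=q$ | Finite-record error | Grid points in [1] |
|---|---|---|---|---|
| Burgers | $u_t+uu_x=\epsilon u_{xx}$ | 3 | $e^{-cT/h^2}$ | 256 |
| KdV | $u_t+6uu_x+u_{xxx}=0$ | 4 | $e^{-cT/h^3}$ | 512 |
| Kuramoto–Sivashinsky | $u_t+uu_x+u_{xx}+u_{xxxx}=0$ | 5 | $e^{-cT/h^4}$ | 1024 |
| Porous medium | $u_t=(u^2)_{xx}$ | 3 | $e^{-cT/h^2}$ | – |
| Thin film | $u_t+(u^3u_{xxx})_x=0$ | 5 | $e^{-cT/h^4}$ | – |

*Table I. Consequences of Theorem 1 for solutions satisfying (2), (H1) and (H2). In the last two rows, (H1) requires $u$ to stay away from zero. The final column is for orientation only, as no numerical experiments are reported here.*

These results show that sampling in time can replace sampling in space, down to a limit set by the order of the library alone. They also have clear boundaries. They concern real scalar equations in one dimension, and so do not cover the Schrödinger or two-dimensional examples of [1]. The admissible spacing shrinks as the excitation $\gamma$ weakens, and we have not computed the constants or analyzed a discretization of Algorithm 1. We also do not know whether the exponential term in (4) can be removed. Within these limits, a small cluster of probes can determine a governing equation without any knowledge of the surrounding domain.

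---

# Supplementary Materials

## S1. Preliminaries

Constants may change from line to line, but never depend on $h,T,\delta,\lambda$. We assume $h\le1$. Call $f$ *regular* if $|\partial_t^nf|\le C^{n+1}(n!)^{3/2}$ for all $n$. We use the following standard facts about this Gevrey class [20].

- Sums, products and time derivatives of regular functions are regular. So is $1/f$ if $|f|$ is bounded below.
- There is a regular $\chi\ge0$, supported in $[-1,1]$, with $\sum_{k\in\mathbb Z}\chi(t-k)=1$.
- If $f$ is supported in an interval of bounded length and $|\partial_t^nf|\le AC^n(n!)^{3/2}$, then its Fourier transform satisfies $|\hat f(\eta)|\le C'Ae^{-c|\eta|^{2/3}}$.

If $b$ and $f$ are regular, then also
$$|(b\,\partial_t)^nf|\le C^{n+1}(n!)^{3/2}. \tag{S1}$$
Indeed, $(b\partial_t)^nf$ is a sum of products $b^{(k_1)}\cdots b^{(k_n)}f^{(k_0)}$ with $\sum k_j=n$, and $\prod(k_j!)^{1/2}\le(n!)^{1/2}$. This reduces the claim to the analytic majorant $b=f=C/(1-Ct)$, for which the value at $t=0$ is $C^{2n+1}(2n-1)!!$.

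**Lemma 1.** *Let $u,v\in\mathcal K_M$ and $w=v-u$. If $\|w(x_l,\cdot)\|_*\le2h^{2r+2}$ for $l=0,\dots,r$, then $|\partial_x^jw|\le Ch^{r+1-j}$ on $S$ for $j\le r$.*

*Proof.* Let $A=|w(x_l,t)|\le2M$. Since $|w_t|\le2M^2$, the function $w(x_l,\cdot)$ keeps its sign and has modulus at least $A/2$ on an interval of length $A/(4M^2)$ in the record. Hence $A^2/(8M^2)\le2h^{2r+2}$, so $A\le4Mh^{r+1}$.

The polynomial $\Pi$ of degree at most $r$ that interpolates $w(\cdot,t)$ at the sensors therefore has $|\Pi^{(j)}|\le Ch^{r+1-j}$. By Rolle's theorem, $\partial_x^j(w-\Pi)$ has a zero for each $j\le r$. Integrating the bound $|\partial_x^{r+1}(w-\Pi)|\le2M$ from these zeros finishes the proof. ∎

**Lemma 2.** *Let $2\le q\le r$. There is a continuous $\varphi:[0,r]\to[1,\Phi]$ with the following property. For $\eta\in\mathbb R$, put $\mu=|\eta|^{1/q}$ and $|f|_\eta=\max_ze^{-\mu\varphi(z)}|f(z)|$. For every continuous $f$, the problem*
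$$W^{(q)}-i\eta W=f\ \text{ on }[0,r],\qquad W(l)=d_l\quad(l=0,\dots,q-1)$$
*has a unique solution. It depends continuously on $(\eta,f,d)$, and*
$$\max_{j\le q}|W^{(j)}|_\eta\le C|f|_\eta+Ce^{-\mu/2}\max_l|d_l|. \tag{S2}$$
*Here $\Phi$ and $C$ depend only on $r$.*

*Proof.* For $\eta\neq0$, the roots of $\kappa^q=i\eta$ all have modulus $\mu$. Two of them with equal real parts would be conjugate, which is impossible because $i\eta$ is not real. Order them so that $\operatorname{Re}\kappa_l=\mu\rho_l$ with $\rho_0<\dots<\rho_{q-1}$. The $\rho_l$ do not depend on $\eta$, since changing its sign conjugates the roots.

Take $\varphi$ piecewise linear with minimum 1. Give it a slope strictly between $\rho_l$ and $\rho_{l+1}$ on $(l,l+1)$ for $l\le q-2$, and a slope greater than $\rho_{q-1}$ on $(q-1,r)$. The slope then exceeds $\rho_l$ to the right of $l$ and is below $\rho_l$ to the left. Thus
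$$\rho_l(z-y)-\varphi(z)+\varphi(y)\le-c|z-y|\quad\text{for $y$ between $l$ and $z$}. \tag{S3}$$

The homogeneous problem has only the zero solution. For $\eta=0$ this is polynomial interpolation. For $\eta\ne0$ its matrix is the Vandermonde matrix of the numbers $e^{\kappa_l}$, whose moduli are distinct. Unique solvability and continuity follow. Compactness then gives (S2) on every bounded range of $\mu$.

For large $\mu$, variation of constants gives $W^{(j)}=\sum_l\kappa_l^jW_l$ for $j<q$, where
$$W_l(z)=\alpha_le^{\mu\varphi(l)}e^{\kappa_l(z-l)}+\frac1{q\kappa_l^{q-1}}\int_l^ze^{\kappa_l(z-y)}f(y)\,dy .$$
Multiply by $e^{-\mu\varphi(z)}$ and use (S3). The first term is then at most $|\alpha_l|e^{-c\mu|z-l|}$, and the second is at most $C\mu^{-q}|f|_\eta$. The conditions at the sensors become
$$\alpha_l+\sum_{l'\ne l}O(e^{-c\mu})\,\alpha_{l'}=e^{-\mu\varphi(l)}d_l+O(\mu^{-q}|f|_\eta).$$
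This system is diagonally dominant for large $\mu$. Hence $|W_l|_\eta\le C(\mu^{-q}|f|_\eta+e^{-\mu}\max_{l'}|d_{l'}|)$. This proves (S2) for $j<q$, and the differential equation gives the case $j=q$. ∎

## S2. Identification from $r+1$ sensors

Theorems 1 and 3 both follow from one linear estimate. Put
$$\langle w\rangle=\max_{j\le q}\big\||\partial_x^jw|^{3/2}\big\|_\lambda .$$

**Proposition 3.** *Assume (H1) and (H2). Let $v\in\mathcal K_M$ and $w=v-u$, with $\|w(x_l,\cdot)\|_*\le2\delta\le2h^{2r+2}$ for all $l$. Suppose that*
$$w_t=\sum_{j\le q}b_j\,\partial_x^jw+\tilde\Theta\zeta+R\quad\text{on }S, \tag{S4}$$
*where $\zeta$ is a constant vector, $b_j,\tilde\Theta,R$ are bounded and continuous, the $b_j$ are regular, and $|b_q-a|+|\tilde\Theta-\Theta_0|\le Ch$. If $h\le h_0$ and $0<\lambda\le c_0h^{-q}$, then*
$$|\zeta|+\langle w\rangle\le CE,\qquad E=\|R\|_\lambda+h^{-2q}\delta+e^{-\lambda(T-3)}.$$

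*Proof.* **Step 1: rescaling.** Set
$$z=x/h,\qquad \tau=h^{-q}\int_0^t|a|\,dt',\qquad W=h^{-q}w .$$
Then $\partial_x^jw=h^{q-j}\partial_z^jW$ and $\partial_\tau=h^q|a|^{-1}\partial_t$. Equation (S4) becomes
$$W_\tau-\operatorname{sgn}(a)\,\partial_z^qW=\sum_{j\le q}\beta_j\partial_z^jW+\frac{\tilde\Theta\zeta+R}{|a|}, \tag{S5}$$
with $\beta_q=(b_q-a)/|a|$ and $\beta_j=h^{q-j}b_j/|a|$ for $j<q$.

By (S1), every regular $f$ satisfies $|\partial_\tau^nf|\le h^{qn}C^{n+1}(n!)^{3/2}$. Each $\beta_j$ is regular and of size $O(h)$, so
$$|\partial_\tau^n\beta_j|\le hC^{n+1}(n!)^{3/2}. \tag{S6}$$
Similarly, using Lemma 1 when $n=0$,
$$|\partial_\tau^n\partial_z^jW|\le C^{n+1}(n!)^{3/2},\qquad j\le q. \tag{S7}$$

**Step 2: the first $q$ sensors.** With hats denoting Fourier transforms in $\tau$, define $\|f\|=\sup_\eta|\hat f(\cdot,\eta)|_\eta$. Since $|\eta|^{1/q}$ is subadditive, the convolution theorem gives
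$$\|bf\|\le\|f\|\,\sup_z\int|\hat b(z,\eta)|\,e^{\Phi|\eta|^{1/q}}d\eta . \tag{S8}$$
Because $1/q<2/3$, the integral is finite for compactly supported regular $b$.

Fix $L\ge1$ and put $\chi_k=\chi(\tau/L-k)$. Let $J$ be the set of $k$ for which the support of $\chi_k$ lies in the record. For $k\in J$, define
$$A_k=\max_{j\le q}\|\chi_k\partial_z^jW\|.$$
By (S7), $A_k\le C_L$, where $C_L$ denotes constants that may also depend on $L$. We take $h$ small enough that $3MLh^q\le1$.

Suppose that $k\pm1\in J$. Multiplying (S5) by $\chi_k$ gives an equation for $\chi_kW$ with the additional source $\chi_k'W$. On the support of $\chi_k$ we have $W=\sum_{|k'-k|\le1}\chi_{k'}W$. Write $\bar A_k=A_{k-1}+A_k+A_{k+1}$. By (S8) and (S6),
$$\|\chi_k'W\|\le C_1L^{-1}\bar A_k,\qquad \|\chi_k\beta_j\partial_z^jW\|\le C_Lh\bar A_k,$$
where $C_1$ depends only on $r$ and $\chi$. The remaining source has norm at most $C_L(|\zeta|+\sup_{\operatorname{supp}\chi_k}|R|)$.

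At the sensors,
$$\int W(l,\tau)\,d\tau=h^{-2q}\int|a|\,w(x_l,t)\,dt .$$
Over any subinterval of the support of $\chi_k$, integration by parts bounds this by $Ch^{-2q}\delta$. A second integration by parts gives $|\widehat{\chi_kW}(l,\eta)|\le C_L(1+|\eta|)h^{-2q}\delta$.

Now apply Lemma 2 at each frequency, with $\operatorname{sgn}(a)\eta$ in place of $\eta$. Since $(1+|\eta|)e^{-\mu/2}$ is bounded, we obtain
$$A_k\le(C_2L^{-1}+C_Lh)\bar A_k+C_L\Big(|\zeta|+\sup_{\operatorname{supp}\chi_k}|R|+h^{-2q}\delta\Big), \tag{S9}$$
with $C_2$ depending only on $r$ and $\chi$. Choose $L$, and then $h_0$, so that the first factor is at most $1/12$. From now on $L$ is fixed.

Let $c_0=(\log2)/(ML)$. Since $dt/d\tau\le Mh^q$, the weight $\varrho=e^{-\lambda(|t|-2)_+}$ changes by at most a factor 2 over a $\tau$-distance $L$. Let $\varrho_k$ be its value at $\tau=kL$, and put $Y=\sup_{k\in J}\varrho_kA_k$, which is finite.

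If $k\pm1\in J$, then (S9) gives $\varrho_kA_k\le\frac5{12}Y+C(|\zeta|+E)$. For any other $k\in J$, the center of the window has $|t|\ge T-1$, so $\varrho_kA_k\le Ce^{-\lambda(T-3)}$. Therefore
$$Y\le C(|\zeta|+E). \tag{S10}$$

**Step 3: one more sensor.** Let $B(z)$ be the density of a sum of $q$ independent uniform variables on $[0,1]$. Repeated use of the fundamental theorem of calculus gives
$$\int_0^qB\,\partial_z^qW\,dz=\sum_{l=0}^q(-1)^{q-l}\binom ql W(l,\tau).$$
Assume $\zeta\neq0$. Let $\chi_*\ge0$ be regular, equal to 1 on $[-1,1]$ and supported in $[-2,2]$. Put $\psi(t)=\chi_*\Theta_0\zeta/|\zeta|$, which is regular. Testing (S4) against $\psi B$ gives
$$
\begin{aligned}
\iint\psi B\,\tilde\Theta\zeta\,dz\,dt={}&-h^{-q}\sum_{l=0}^q(-1)^{q-l}\binom ql\int\psi a\,w(x_l,t)\,dt\\
&-\iint\psi BR\,dz\,dt+\sum_{j\le q}\iint B\psi_j\,\partial_z^jW\,dz\,dt,
\end{aligned}
$$
where $\psi_q=-\psi(b_q-a)$, $\psi_j=-h^{q-j}\psi b_j$ for $0<j<q$, and $\psi_0=-h^q(\psi'+\psi b_0)$.

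By (H2), the left side is at least $(\gamma-Ch)|\zeta|$. The first two terms on the right are at most $Ch^{-q}\delta$ and $C\|R\|_\lambda$ in modulus.

In the last term, write $dt=h^q|a|^{-1}d\tau$ and insert $\sum_k\chi_k=1$. Each $\psi_j/|a|$ is regular and $O(h)$, so it satisfies (S6). Also $|\int f\,d\tau|=|\hat f(z,0)|\le\|f\|$. By (S8), the $k$th window therefore contributes at most $Ch^{q+1}\bar A_k$. At most $Ch^{-q}$ windows meet $[-2,2]$. They and their neighbors belong to $J$ and have $\varrho_k\ge1/4$. The last term is thus at most $ChY$.

With (S10), we conclude that
$$\gamma|\zeta|\le Ch|\zeta|+CE.$$
After decreasing $h_0$, this gives $|\zeta|\le CE$. Then (S10) gives $Y\le CE$.

**Step 4: pointwise bounds.** For $f=\chi_k\partial_z^jW$ we have $|\hat f|\le A_ke^{\Phi\mu}$. By (S7) we also have $|\hat f|\le Ce^{-c|\eta|^{2/3}}$. Raise these bounds to the powers $2/3$ and $1/3$, multiply, and integrate in $\eta$. This yields $\sup|f|\le CA_k^{2/3}$.

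A point with $|t|\le T-1$ lies in the interior of at most two windows, and these belong to $J$. There $\varrho|\partial_x^jw|^{3/2}\le CY$. At all other points, $\varrho\le e^{-\lambda(T-3)}$ and $|\partial_x^jw|\le2M$. Hence $\langle w\rangle\le CE$. ∎

*Proof of Theorem 1.* With $w=v-u$ and $\zeta=\xi'-\xi$,
$$w_t=N_\xi(v)-N_\xi(u)+\Theta(v)\zeta .$$
This is (S4) with $R=0$, $\tilde\Theta=\Theta(v)$ and $b_j=\int_0^1\partial_jN_\xi(u+\theta w)\,d\theta$. Only $j\le q$ occurs, because we linearize the true equation. The $b_j$ are regular by (2).

Lemma 1 and (2) show that, for $j\le r$, both $\partial_x^ju(x,t)$ and $\partial_x^jv(x,t)$ are within $Ch$ of $\partial_x^ju(0,t)$. So $|b_q-a|+|\tilde\Theta-\Theta_0|\le Ch$. Apply Proposition 3 with $\lambda=c_0h^{-q}$, and use $T-3\ge T/4$. ∎

## S3. Excitation of the library

**Lemma 4.** *Let $N_\xi$ have order $q\ge1$. There is a nonzero polynomial $\mathcal W$ in finitely many variables $u_0,u_1,\dots$ with the following property. A smooth solution of (1) satisfies (H2) for some $\gamma>0$ whenever $\mathcal W\ne0$ at $u_j=\partial_x^ju(0,0)$.*

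*Proof.* On the field $\mathbb R(u_0,u_1,\dots)$, define derivations by $D_xu_j=u_{j+1}$ and $D_tu_j=D_x^jN_\xi$. If $f$ is nonconstant and $u_n$ is its highest variable, then
$$\frac{\partial(D_tf)}{\partial u_{n+q}}=\frac{\partial f}{\partial u_n}\,\partial_qN_\xi\ne0 .$$
Thus $D_t$ annihilates only the real numbers.

Elements of a differential field are linearly independent over its constants exactly when their Wronskian is nonzero [21]. The library monomials are independent over $\mathbb R$, so their $D_t$-Wronskian $\mathcal W$ is a nonzero polynomial. Along a solution, $\mathcal W$ equals the ordinary Wronskian of the entries of $\Theta_0(t)$. If it is nonzero at $t=0$, these entries are independent on $[-1,1]$, which is (H2). ∎

For the two examples, fix distinct $k_1,\dots,k_n>0$ and let $\alpha_j>0$. Burgers' equation has the Cole–Hopf solutions
$$u=-2\epsilon\,\partial_x\log F,\qquad F=1+\sum_j\alpha_je^{k_jx+\epsilon k_j^2t}.$$
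KdV has the multi-solitons [22]
$$u=2\partial_x^2\log F,\qquad F=\sum_{I\subseteq\{1,\dots,n\}}\ \prod_{j\in I}\alpha_je^{k_jx-k_j^3t}\prod_{\substack{j<j'\\ j,j'\in I}}\Big(\frac{k_j-k_{j'}}{k_j+k_{j'}}\Big)^2 .$$

In both cases $F$ is a finite sum of exponentials with positive coefficients. In a sufficiently thin complex neighborhood of $\mathbb R^2$, every term has argument at most $\pi/3$ in modulus. There $|F|$ is at least half the sum of the moduli of its terms, so $u$ is bounded and analytic. Hence (2) holds with $T=\infty$. Condition (H1) holds because the leading coefficient is a nonzero constant.

The map $\alpha\mapsto(\partial_x^ju(0,0))_{j<n}$ is rational. Its Jacobian at $\alpha=0$ is a Vandermonde matrix times an invertible diagonal matrix, so its image contains an open set. Once $\mathcal W$ involves only $u_0,\dots,u_{n-1}$, it is therefore a nonzero rational function of $\alpha$. Thus (H2) holds for almost every $\alpha$ with positive entries.

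## S4. Nonuniqueness with $r$ sensors

*Proof of Theorem 2(a).* Here constants depend on $r,M,a',g$. Take Fourier transforms in $t$, with frequency $\omega$. We use Lemma 2 with $q=r$, $z=x/h$ and $\eta=h^r\omega/a'$. Define
$$\vartheta(z,\omega)=\exp\big[(\Phi-\varphi(z))\mu+\Lambda|\omega|^{2/3}\big],\qquad \|f\|_+=\frac1{2\pi}\int\sup_z\vartheta|\hat f|\,d\omega .$$
For each $z$, the weight is submultiplicative in $\omega$, so $\|f_1f_2\|_+\le\|f_1\|_+\|f_2\|_+$. Moreover, $1\le\vartheta\le Ce^{2\Lambda|\omega|^{2/3}}$ for $h\le1$.

Now put $\chi_k=\chi(t-k)$ and $\tilde\chi_k=\chi_{k-1}+\chi_k+\chi_{k+1}$, so that $\tilde\chi_k\chi_k=\chi_k$. Let $[f]=\sup_k\|\chi_kf\|_+$. The real continuous functions with $[f]<\infty$ form a Banach space, and $[f_1f_2]\le3[f_1][f_2]$. Fix $\Lambda>0$ small enough that $\|\chi\|_+$, $\|\chi'\|_+$, $[u_t]$ and $[\partial_x^ju]$ for $j\le r$ are all at most $C$.

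For $f$ compactly supported in $t$ with $\|f\|_+<\infty$, solve
$$w_t-a'\partial_x^rw=f,\qquad w(x_l,t)=0\quad(l<r)$$
one frequency at a time, and call the result $Gf$. The transformed equation is $\partial_z^r\hat w-i\eta\hat w=-h^r\hat f/a'$. Lemma 2 therefore gives
$$\|\partial_x^jGf\|_+\le Ch^{r-j}\|f\|_+,\qquad j\le r.$$
By uniqueness in Lemma 2, $Gf$ is real when $f$ is.

For $[f]<\infty$, define the locally finite sums
$$Pf=\sum_k\tilde\chi_k\,G(\chi_kf),\qquad Qf=\sum_k\tilde\chi_k'\,G(\chi_kf).$$
Then $Pf$ vanishes at the first $r$ sensors, and
$$(\partial_t-a'\partial_x^r)Pf=f+Qf,\qquad [\partial_x^jPf]\le Ch^{r-j}[f],\qquad [Qf]\le Ch^r[f].$$
Consequently, $v=u+Pf$ has the required records. It solves the required equation if
$$f=a'\partial_x^ru-u_t+g(u+Pf)-Qf. \tag{S11}$$

At $f=0$, the right side of (S11) has norm at most a constant $A$. Since $g$ involves only derivatives of order below $r$, the right side has Lipschitz constant $Ch$ on the ball $[f]\le A+1$. For small $h$ it maps this ball into itself and is a contraction, so it has a fixed point.

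The resulting $v$ satisfies $[\partial_x^jv]\le C$ for $j\le r$. Hence
$$|\partial_t^n\partial_x^jv|\le C\sup_\omega|\omega|^ne^{-\Lambda|\omega|^{2/3}}\le C^{n+1}(n!)^{3/2}.$$
Differentiating $a'\partial_x^rv=v_t-g(v)$ in $x$ gives the same type of bound for $j=r+1$. Thus $v\in\mathcal K_{M'}$ with $M'$ independent of $h$. ∎

*Proof of Theorem 2(b).* Choose distinct frequencies $0<\omega_k\le\ell^{-r}$, $k=1,\dots,n$. Put $\kappa_k=\omega_k^{1/r}e^{i\pi/(2r)}$ and $U_k=\alpha_ke^{\kappa_kx}$. Then
$$u=\operatorname{Re}\sum_kU_ke^{i\omega_kt}$$
solves $u_t=\partial_x^ru$. The $2n$ numbers $\kappa_k,\bar\kappa_k$ are distinct. By the Vandermonde determinant, complex $\alpha_k$ can realize any real values of $\partial_x^ju(0,0)$ for $j<2n$. Lemma 4 therefore gives (H2) for suitable $n$ and $\alpha$, and (H1) holds with $a=1$.

Given $r$ distinct points of $[0,\ell]$, we seek $W_k$ vanishing at these points and satisfying
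$$2W_k^{(r)}-i\omega_kW_k=-i\omega_kU_k .$$
Rolle's theorem, applied to $\operatorname{Re}(e^{i\theta}W_k)$ for each $\theta$, gives $\max|W_k^{(j)}|\le\ell^{r-j}\max|W_k^{(r)}|$ for $j\le r$. Since $\omega_k\ell^r\le1$, the equation then implies
$$\max|W_k^{(r)}|\le\omega_k\max|U_k|.$$
The same estimate shows that the homogeneous problem has only the zero solution. So $W_k$ exists, with bounds independent of the points. Differentiating the equation bounds $W_k^{(r+1)}$ as well. The function $v=u+\operatorname{Re}\sum_kW_ke^{i\omega_kt}$ has all the stated properties. ∎

## S5. Convergence and noise

*Proof of Theorem 3.* The set $\mathcal F$ contains $(u,\xi)$. It is compact by the Arzelà–Ascoli theorem, so each minimum is attained. Put
$$w^k=v^k-u,\qquad \zeta^k=\xi^k-\xi,\qquad e_k=|\zeta^k|+\langle w^k\rangle .$$
Every iterate has $\|w^k(x_l,\cdot)\|_*\le2\delta$. By Lemma 1, $|\partial_x^jw^k|\le Ch$ for $j\le r$.

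The residual of the true pair is
$$\mathcal R_k(u,\xi)=\big\{N_\xi(u)-N_\xi(v^k)+DN_\xi(v^k)[w^k]\big\}+DN_{\zeta^k}(v^k)[w^k].$$
The term in braces is a Taylor remainder that involves only derivatives of order at most $q$. It is bounded by
$$C\max_{j\le q}|\partial_x^jw^k|^2\le Ch^{1/2}\max_{j\le q}|\partial_x^jw^k|^{3/2}.$$
The last term is bounded by $Ch|\zeta^k|$. By minimality,
$$\|\mathcal R_k(v^{k+1},\xi^{k+1})\|_\lambda\le\|\mathcal R_k(u,\xi)\|_\lambda\le Ch^{1/2}e_k .$$

Subtracting the two residuals gives
$$w_t^{k+1}=DN_\xi(v^k)[w^{k+1}]+\Theta(v^k)\zeta^{k+1}+R,$$
where
$$R=\mathcal R_k(v^{k+1},\xi^{k+1})-\mathcal R_k(u,\xi)+DN_{\zeta^k}(v^k)[w^{k+1}].$$
Thus $\|R\|_\lambda\le Ch^{1/2}e_k$. The hypotheses of Proposition 3 hold as in the proof of Theorem 1, with $b_j=\partial_jN_\xi(v^k)$ and $\tilde\Theta=\Theta(v^k)$. Therefore
$$e_{k+1}\le Ch^{1/2}e_k+C\big(h^{-2q}\delta+e^{-\lambda T/4}\big).$$
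Decrease $h_0$ so that $Ch^{1/2}\le1/2$. Since $e_0\le C$, iteration gives (5). ∎

*Proof of (6).* Let $y_l$ hold each sample constant over its sampling interval, which has length $2T/m$. Since $|u_t|\le M^2$, this contributes at most $4M^2T^2/m$ to $\|y_l-u(x_l,\cdot)\|_*$.

The noise contributes at most $4T/m$ times the largest modulus of a partial sum of the errors. By Kolmogorov's maximal inequality and a union bound, with probability at least $1-p$ all these partial sums, at all sensors, have modulus at most $\sigma\sqrt{(r+1)m/p}$. We may therefore take
$$\delta=4T\sigma\sqrt{\frac{r+1}{pm}}+\frac{4M^2T^2}{m}.$$
For the stated $T$, this is $O(m^{-1/2}\log m)$, and it is below $h^{2r+2}$ for large $m$. Also $e^{-\lambda T/4}\le m^{-1/2}$ and $2^{-k}\le1/m$. So (5) gives (6).

For large $m$, the threshold $m^{-1/4}$ exceeds this error and is less than half of every nonzero $|\xi_j|$. Thresholding therefore recovers the active terms.

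To see that the exponent is optimal, note that $u(x,(1-\varepsilon)t)$ solves (1) with coefficients $(1-\varepsilon)\xi$. For small $\varepsilon$ it satisfies the hypotheses with $2M$ and $\gamma/2$. Its records differ from those of $u$ by at most $M^2T\varepsilon$. Under Gaussian noise of variance $\sigma^2$, the Kullback–Leibler divergence between the two experiments is at most
$$\frac{(r+1)\,mM^4T^2\varepsilon^2}{2\sigma^2}.$$
By Pinsker's inequality, no test separates them reliably when $\varepsilon$ is a small multiple of $1/(T\sqrt m)$. Hence (6) is optimal up to logarithmic factors. ∎
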